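# A short heat kernel proof of the explicit spectral gap for thin groups of hyperbolic isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magee proved an explicit spectral gap for the congruence covers of a geometrically finite subgroup of an arithmetic lattice in $\mathrm{SO}(n+1,1)$ whose limit set has large dimension. We give a short proof. One Cauchy–Schwarz inequality for the heat kernel shows that the number of small eigenvalues is bounded independently of the level. Above a level at which this number is maximal, no new small eigenvalue can appear. The proof needs fewer hypotheses and gives a larger gap.

## 1. Introduction

Let $n\ge2$ and $\mathbb H=\mathbb H^{n+1}$. Let $F$ be a totally real number field with ring of integers $\mathcal O$. Let $q$ be a quadratic form on $F^{n+2}$ whose special orthogonal group is $\mathrm{SO}(n+1,1)$ at one real place and compact at the others. The group
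$$\Gamma=\mathrm{SO}(q,F)\cap \mathrm{GL}_{n+2}(\mathcal O)$$
acts properly discontinuously on $\mathbb H$, with quotient of finite volume. All ideals below are nonzero. For a subgroup $L\le\Gamma$ and an ideal $I\subset\mathcal O$, put
$$L(I)=\{\gamma\in L:\gamma\equiv1 \bmod I\}.$$
Let $\Omega(L)$ be the $L^2$ spectrum of the nonnegative Laplacian $\Delta$ on $L\backslash\mathbb H$.

Throughout, $\Lambda\le\Gamma$ is geometrically finite, its limit set has Hausdorff dimension $\delta>n/2$, and $\lambda_0=\delta(n-\delta)$.

**Magee's theorem** [Ma, Theorem 1.6]. *Suppose that $\Lambda$ is Zariski dense, that its traces generate $\mathcal O$, that its image in $\mathrm{Isom}(\mathbb H)$ is torsion free and orientation preserving, and that*
$$\delta>s_n^0:=n-\frac{2(n-1)}{(n+1)(n+2)}.$$
*Then, after $\Lambda$ is replaced by a subgroup of finite index, $\Omega(\Lambda(I))$ and $\Omega(\Lambda)$ agree in $[\lambda_0,\,s_n^0(n-s_n^0))$ for all ideals $I$ of large norm that are coprime to a finite set of primes.*

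### Previous work

Magee's proof extends the method of Sarnak–Xue [SX] and Gamburd [Ga]. It has five parts:

1. Weisfeiler's strong approximation theorem for Zariski dense groups.
2. Lower bounds for the dimensions of representations of orthogonal groups over $\mathcal O/I$.
3. A collar lemma, proved by analysing the Laplacian in the cusps and funnels.
4. A uniform lattice point count, which for $n\ge3$ rests on the spectral gap of Bergeron–Clozel [BC].
5. A pre-trace inequality with estimates for spherical functions.

To my knowledge this is the only proof in the literature, and its range is the best explicit one known in this generality. Later work on small eigenvalues [Oh, Lu] still uses the collar lemma and the pre-trace argument.

For subgroups of $\mathrm{SL}_2(\mathbb Z)$, Gamburd excludes new eigenvalues $s(1-s)$ with $s>5/6$. Calderón and Magee [CM] lower this threshold to $\delta/6+2/3$ for Schottky groups. Methods from additive combinatorics give uniform gaps for much smaller $\delta$ [BGS, SV, Sa], but no explicit range.

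### What is new

For a subgroup $L\le\Lambda$ of finite index, let $E_\lambda(L)$ be the span of the real $L^2$ eigenfunctions on $L\backslash\mathbb H$ with eigenvalue at most $\lambda$. We regard them as functions on $\mathbb H$. If $L'\le L$ has finite index, then $E_\lambda(L)$ consists of the $L$-invariant elements of $E_\lambda(L')$.

Call $\kappa\in(0,n^2/4]$ *admissible* if, for every ideal $I\subset3\mathcal O$, we have $\Delta\ge\kappa$ on the orthogonal complement of the constants in $L^2(\Gamma(I)\backslash\mathbb H)$. This is a property of the lattice $\Gamma$ alone. The classical value is $\kappa=(2n-1)/4$.

**Theorem 1.** *Let $\kappa$ be admissible, and let*
$$\lambda_0\le\lambda<\frac{\lambda_0+\kappa}{2}.$$
*There is an ideal $J$ such that the finite index subgroup $\Lambda^*=\Lambda(J)$ satisfies*
$$E_\lambda(\Lambda^*(I))=E_\lambda(\Lambda^*)\qquad\text{for every ideal } I.$$

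This implies Magee's theorem (§4), with a larger interval, with multiplicities, at all levels, and without the hypotheses on Zariski density and traces. Parts 1, 2, 4 and 5 of the original proof are not needed. Part 3 is replaced by a few lines that use no description of the ends.

The whole proof is in §§2–4. Section 5 contains two complements: one may use the particular finite index subgroup chosen in [Ma], and the interval can be enlarged further.

### The idea

Let $k(x,y)$ be the kernel of the projection onto $E_\lambda(\Lambda(I))$. The heat kernel of $\Lambda(I)\backslash\mathbb H$ is pointwise at most that of $\Gamma(I)\backslash\mathbb H$, where there is a spectral gap. We cannot test this inequality against $k$, because $k$ may change sign. But $k^2$ is both nonnegative and positive semidefinite. So we test against a normalized form of $k^2$, and return to $k$ by Cauchy–Schwarz.

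Squaring $k$ is a form of the tensor square argument familiar from property (T) [BV]. Shalom [Sh] and Abért [Ab] showed, for random walks, that large subgroups inherit a spectral gap; their results do not give Magee's interval. Restricting to a compact set and enlarging $\Lambda(I)$ to $\Gamma(I)$ are ideas from [Ga, Ma]. Step 1 below uses the semigroup form of Kato's inequality.

## 2. Quoted results

We use two classical theorems.

**(A) Lax–Phillips [LP] and Sullivan [Su]; see also [Li].** *Let $L\le\Lambda$ have finite index and torsion free image in $\mathrm{Isom}(\mathbb H)$. Then $\Omega(L)\cap[0,n^2/4)$ consists of finitely many eigenvalues of finite multiplicity, and $\min\Omega(L)=\lambda_0$.*

**(B) Burger–Sarnak [BS, Corollary 1.3(a)]; see also [ABSW, §5].** *The number $\kappa=(2n-1)/4$ is admissible.*

Magee also takes (A) as given, and it asserts no uniformity in the number of eigenvalues. Statement (B) does not involve $\Lambda$. In its place Magee uses the stronger bound $\kappa=n-1$ of [BC] when $n\ge3$, and the direct lattice point count of [SX] when $n=2$.

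We also use two elementary facts. First, $\Gamma(3)$ is torsion free by Minkowski's lemma, so it acts freely on $\mathbb H$. Second, let $h_t>0$ be the heat kernel of $\mathbb H$. For $L\le\Gamma(3)$, the operator $e^{-t\Delta}$ on $L^2(L\backslash\mathbb H)$ has kernel
$$\sum_{\gamma\in L}h_t(x,\gamma y).\tag{1}$$

## 3. The number of small eigenvalues is bounded

Fix $\kappa$ and $\lambda$ as in Theorem 1. The hypothesis implies $\lambda<\kappa\le n^2/4$. For $I\subset3\mathcal O$ put
$$X_I=\Lambda(I)\backslash\mathbb H,\qquad Y_I=\Gamma(I)\backslash\mathbb H,$$
$$N_I=\dim E_\lambda(\Lambda(I)),\qquad d_I=[\Gamma(3):\Lambda(3)\Gamma(I)].$$
By (A), $1\le N_I<\infty$.

**Proposition 2.** *The numbers $d_I\sqrt{N_I}$ are bounded independently of $I\subset3\mathcal O$.*

**Proof.** We first fix some data that do not depend on $I$. Define $\eta>0$ by
$$2\eta=e^{-\lambda}-e^{-n^2/4}.$$
Let $P$ be the spectral projection of $\Delta$ on $L^2(X_3)$ for the interval $[0,n^2/4)$. It has finite rank by (A), so there is a compact set $K\subset X_3$ with
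$$\|P\,\mathbf 1_{X_3\setminus K}\|\le\eta.$$
Cover $K$ by finitely many open sets $V_1,\dots,V_b$ on each of which the covering map $X_3\to Y_3$ is injective. Put $v=\operatorname{vol}K/\operatorname{vol}Y_3$.

Now fix $I$. Let $K_I\subset X_I$ be the preimage of $K$, and let $\pi:X_I\to Y_I$ be the covering map. Then
$$\frac{\operatorname{vol}K_I}{\operatorname{vol}Y_I}=\frac v{d_I},\qquad \pi|_{K_I}\text{ is at most $b$-to-one}.\tag{2}$$
The first claim holds because $[\Gamma(3):\Gamma(I)]=d_I\,[\Lambda(3):\Lambda(I)]$. For the second, let $z\in\mathbb H$ and $\gamma\in\Gamma(I)$, and suppose that $z$ and $\gamma z$ lie over the same $V_i$. They have the same image in $Y_3$, hence in $X_3$. Since $\Gamma(3)$ acts freely, $\gamma\in\Lambda(3)\cap\Gamma(I)=\Lambda(I)$. Thus $\pi$ is injective on the preimage of each $V_i$.

Write $N=N_I$. Let $\phi_1,\dots,\phi_N$ be eigenfunctions that form a basis of $E_\lambda(\Lambda(I))$ and are orthonormal in $L^2(X_I)$. Define
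$$k(x,y)=\sum_j\phi_j(x)\phi_j(y),\qquad u(x)=\sqrt{k(x,x)},\qquad w(x,y)=\frac{k(x,y)^2}{u(x)u(y)}.$$
Quotients by $u$ are read as $0$ where $u$ vanishes. Write $(u\otimes u)(x,y)=u(x)u(y)$. Cauchy–Schwarz and orthonormality give
$$0\le w\le|k|\le u\otimes u,\qquad \int_{X_I}u^2=\iint_{X_I\times X_I}k^2=N.\tag{3}$$
Finally, let $p_t$ be the heat kernel of $X_I$, and put
$$Q_t(g)=\iint_{K_I\times K_I}p_t(x,y)\,g(x,y)\,dx\,dy\qquad(t>0).$$

**Step 1: a fixed share of the mass of $u$ lies in $K_I$.** By (3) and the positivity of $p_1$,
$$\langle e^{-\Delta}u,u\rangle\ge\iint_{X_I\times X_I}p_1k=\sum_j\langle e^{-\Delta}\phi_j,\phi_j\rangle\ge e^{-\lambda}N=e^{-\lambda}\|u\|^2.$$
The function $u$ is the same for every orthonormal basis of $E_\lambda(\Lambda(I))$. It is therefore invariant under the deck group of the normal cover $X_I\to X_3$, and it descends to $X_3$. Pullback commutes with $e^{-\Delta}$ and multiplies inner products by the degree. So $\langle e^{-\Delta}u,u\rangle\ge e^{-\lambda}\|u\|^2$ also holds in $L^2(X_3)$.

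On $L^2(X_3)$ we have $e^{-\Delta}\le P+e^{-n^2/4}$. Hence
$$2\eta\|u\|^2\le\langle Pu,u\rangle\le\big(\|\mathbf 1_Ku\|+\eta\|u\|\big)\|u\|,$$
so $\|\mathbf 1_Ku\|\ge\eta\|u\|$. On $X_I$ this reads
$$\int_{K_I}u^2\ge\eta^2N.\tag{4}$$

**Step 2: a lower bound for $Q_t(k)$.** Let $f_j=\mathbf 1_{K_I}\phi_j$. The operator $e^{-t\Delta}$ is positive semidefinite and $\phi_j$ is an eigenvector, so
$$\langle e^{-t\Delta}f_j,f_j\rangle\ge e^{-\lambda t}\langle f_j,\phi_j\rangle^2.$$
Summing over $j$ and using (4), we get
$$Q_t(k)\ge e^{-\lambda t}\sum_j\Big(\int_{K_I}\phi_j^2\Big)^2\ge\frac{e^{-\lambda t}}N\Big(\int_{K_I}u^2\Big)^2\ge\eta^4e^{-\lambda t}N.\tag{5}$$

**Step 3: upper bounds for $Q_t(u\otimes u)$ and $Q_t(w)$.** Since $\Delta\ge\lambda_0$ on $X_I$,
$$Q_t(u\otimes u)\le e^{-\lambda_0t}\|\mathbf 1_{K_I}u\|^2\le e^{-\lambda_0t}N.\tag{6}$$

Let $p'_t$ be the heat kernel of $Y_I$. For a real $f\in L^2(X_I)$ supported in $K_I$, define $\pi_*f(z)=\sum_{\pi x=z}f(x)$. Then $\int\pi_*f=\int f$, and $\|\pi_*f\|^2\le b\|f\|^2$ by (2). Splitting off the constant component of $\pi_*f$ and using that $\kappa$ is admissible, we obtain
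$$\iint p'_t(\pi x,\pi y)f(x)f(y)\,dx\,dy=\langle e^{-t\Delta}\pi_*f,\pi_*f\rangle\le\frac{(\int f)^2}{\operatorname{vol}Y_I}+be^{-\kappa t}\|f\|^2.\tag{7}$$

We apply this to the functions $f_{ij}=\mathbf 1_{K_I}\phi_i\phi_j/u$. On $K_I\times K_I$ we have
$$w(x,y)=\sum_{i,j}f_{ij}(x)f_{ij}(y).$$
By (3) and Cauchy–Schwarz,
$$\sum_{i,j}\Big(\int f_{ij}\Big)^2=\iint_{K_I\times K_I}w\le\iint_{K_I\times K_I}|k|\le\sqrt N\operatorname{vol}K_I,$$
$$\sum_{i,j}\|f_{ij}\|^2=\int_{K_I}u^2\le N.$$
Since $\Lambda(I)\subset\Gamma(I)$, formula (1) gives $p_t(x,y)\le p'_t(\pi x,\pi y)$. As $w\ge0$, it follows that $Q_t(w)$ is at most the sum of the left sides of (7) over all $f=f_{ij}$. With (2), this gives
$$Q_t(w)\le N\Big(\frac v{d_I\sqrt N}+be^{-\kappa t}\Big).\tag{8}$$

**Step 4: comparison.** Since $k^2=(u\otimes u)\,w$, Cauchy–Schwarz gives
$$Q_t(k)^2\le Q_t(u\otimes u)\,Q_t(w).$$
Insert (5), (6) and (8), and divide by $e^{-\lambda_0t}N^2$. The result is
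$$\frac v{d_I\sqrt{N_I}}\ \ge\ \eta^8e^{-(2\lambda-\lambda_0)t}-be^{-\kappa t}.$$
The right side does not depend on $I$. It is positive for large $t$, because $2\lambda-\lambda_0<\kappa$. ∎

## 4. Proof of Theorem 1 and of Magee's theorem

**Proof of Theorem 1.** By Proposition 2 we can choose $J\subset3\mathcal O$ with $N_J$ maximal. For any ideal $I$,
$$E_\lambda(\Lambda(J))\subset E_\lambda(\Lambda(I\cap J)),$$
and maximality forces equality. For $\Lambda^*=\Lambda(J)$ we have $\Lambda^*(I)=\Lambda(I\cap J)$. ∎

**Proof of Magee's theorem.** Take $\kappa=(2n-1)/4$, which is admissible by (B), and $\lambda=s_n^0(n-s_n^0)$. For every integer $n$,
$$(n+1)(n+2)-10(n-1)=(n-3)(n-4)\ge0,$$
so $n-s_n^0\le1/5$. Since $\delta>s_n^0$ and $n\ge2$,
$$\lambda_0<\lambda\le\frac n5-\frac1{25}<\frac n4-\frac18=\frac\kappa2\le\frac{\lambda_0+\kappa}2.$$
So Theorem 1 applies. By (A) the spectrum in $[0,\lambda]$ consists of eigenvalues. Hence $\Omega(\Lambda^*(I))$ and $\Omega(\Lambda^*)$ agree in $[0,\lambda]$ for every $I$. ∎

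## 5. Two complements

### The choice of finite index subgroup

Magee remarks after his theorem that the subgroup can be taken to be the kernel of the spinor norm. The bound on $d_I$ recovers this too. Let $\Gamma_1$ be the intersection of $\Gamma$ with the image of $\mathrm{Spin}(q,F)$, that is, the kernel of the spinor norm $\Gamma\to F^\times/F^{\times2}$. As $\Lambda$ is finitely generated, $\Lambda\cap\Gamma_1$ has finite index in $\Lambda$.

**Theorem 3.** *Let $\lambda$ be as in Theorem 1, and let $\Lambda_1\le\Lambda\cap\Gamma_1$ have finite index. There is a finite set $S$ of primes such that $E_\lambda(\Lambda_1(I))=E_\lambda(\Lambda_1)$ for every $I$ coprime to $S$.*

**Proof.** Geometric finiteness was used only through (A), which passes to $\Lambda_1$. So we may assume $\Lambda=\Lambda_1$. With $J$ as in §4, every ideal $I$ satisfies
$$E_\lambda(\Lambda(I))\subset E_\lambda(\Lambda(I\cap J))=E_\lambda(\Lambda(J)).$$
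Thus the elements of $E_\lambda(\Lambda(I))$ are invariant under both $\Lambda(I)$ and $\Lambda(J)$. It suffices to prove $\Lambda=\Lambda(I)\Lambda(J)$ for $I$ coprime to a suitable $S$.

For a prime $\mathfrak p$, let $U_{\mathfrak p}$ be the intersection of $\mathrm{GL}_{n+2}(\mathcal O_{\mathfrak p})$ with the image of $\mathrm{Spin}(q,F_{\mathfrak p})$. The form $q$ has at least three variables and is indefinite at a real place. So $\mathrm{Spin}(q,F)$ is dense in the finite adelic points of $\mathrm{Spin}(q)$, by the classical theorem of Eichler and Kneser [PR, Theorem 7.12]. Hence $\Gamma_1$ is dense in the profinite group $U=\prod_{\mathfrak p}U_{\mathfrak p}$.

Modulo any $I\subset3\mathcal O$, the image of $\Lambda$ therefore has index at most $[\Gamma:\Gamma(3)]\,d_I$ in the image of $U$. This is bounded by Proposition 2. So the closure $\overline\Lambda$ has finite index in $U$ and is open. It thus contains $\prod_{\mathfrak p\notin S}U_{\mathfrak p}$ for some finite set $S$, which we enlarge to contain the primes dividing $J$.

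Let $I$ be coprime to $S$, and let $\gamma\in\Lambda$. The element of $U$ equal to $1$ on $S$ and to $\gamma$ outside $S$ lies in $\overline\Lambda$. So some $\gamma'\in\Lambda$ satisfies $\gamma'\equiv1\bmod J$ and $\gamma'\equiv\gamma\bmod I$. Then $\gamma=(\gamma\gamma'^{-1})\gamma'\in\Lambda(I)\Lambda(J)$. ∎

The argument gives no explicit bound for $J$ or $S$.

### A larger interval

Using three different times in Step 4 improves the range.

**Theorem 4.** *Let $n/2<\theta<\delta$, and suppose that $\kappa=\theta(n-\theta)$ is admissible. Then the conclusions of Theorems 1 and 3 hold for $\lambda=s(n-s)$ whenever $(\delta+\theta)/2<s\le\delta$.*

**Proof.** It suffices to prove Proposition 2 for this $\lambda$. Steps 1–3 used only $\lambda_0\le\lambda<n^2/4$, so (5), (6) and (8) still hold. Put
$$\alpha=\delta-\frac n2,\qquad\beta=\theta-\frac n2,\qquad\sigma=\frac{\alpha+\beta}2,\qquad\nu=s-\frac n2>\sigma.$$
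For $T>0$ let $t=T/\sigma$, $t_1=T/\alpha$ and $t_2=T/\beta$. Davies and Mandouvalos [DM, Theorem 3.1] proved that, uniformly in $t>0$ and $r=\operatorname{dist}(x,y)$,
$$h_t(x,y)\asymp t^{-(n+1)/2}(1+r+t)^{n/2-1}(1+r)\exp\Big(-\frac{n^2t}4-\frac{nr}2-\frac{r^2}{4t}\Big).$$
Our three times have fixed ratios and satisfy $2/t=1/t_1+1/t_2$. Hence
$$h_t^2\le C\,e^{n^2(t_1+t_2-2t)/4}\,h_{t_1}h_{t_2},$$
with $C$ depending only on $n,\alpha,\beta$. Cauchy–Schwarz in the sum (1) gives the same inequality for $p_t,p_{t_1},p_{t_2}$. As in Step 4,
$$Q_t(k)^2\le C\,e^{n^2(t_1+t_2-2t)/4}\,Q_{t_1}(u\otimes u)\,Q_{t_2}(w).$$
Inserting (5), (6) and (8), we get
$$\eta^8e^{2\nu^2T/\sigma}\le C\,e^{\alpha T+n^2t_2/4}\,\frac v{d_I\sqrt{N_I}}+Cb\,e^{2\sigma T}.$$
Since $\nu>\sigma$, the left side exceeds the last term for some fixed large $T$. This bounds $d_I\sqrt{N_I}$. ∎

One may take $\theta=n-\frac12$ by (B), or $\theta=n-1$ for $n\ge3$ by [BC].

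The proofs also apply unchanged to $\Gamma=\Gamma_1=\mathrm{SL}_2(\mathbb Z)$, with $n=1$ and $U=\prod_p\mathrm{SL}_2(\mathbb Z_p)$. There Kim and Sarnak [KS] give $\kappa=975/4096$, that is, $\theta=39/64$. So let $\Lambda\le\mathrm{SL}_2(\mathbb Z)$ be finitely generated, and fix $s$ with $\delta/2+39/128<s\le\delta$. At all levels coprime to a finite set of primes there are then no new eigenvalues in $[0,s(1-s)]$. The threshold $\delta/2+39/128$ is smaller than both $5/6$ [Ga] and $\delta/6+2/3$ [CM].
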